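\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\FT{\mathcal{F}_{T}}
\newcommand\GT{\Gamma_{T}(H_{\R})}
\newcommand\GQ{\Gamma_{q}(H_{\R},U_{t})}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf A short proof of the non injectivity\\[1mm] of the $q$-deformed von Neumann algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent{\bf Abstract.} We give an elementary proof of Nou's theorem: the von Neumann algebra of a tracial Yang-Baxter deformation with at least two generators is not injective. The proof applies the Schwarz inequality for a conditional expectation to products of creation and annihilation operators, and ends by computing the trace of an identity matrix. It needs no Khintchine inequality, no operator space theory and no semidiscreteness. The method also applies to all $q$-Araki-Woods algebras with finitely many generators (at least two).

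{\renewcommand{\thefootnote}{}
\footnotetext{AMS classification: 46L10, 46L54 \hfill Keywords: injectivity, Yang-Baxter operator, Wick product}}

\section{Introduction}

Consider a real Hilbert space $H_{\R}$ of dimension $d$, finite or not, with complexification $H$, and a tracial Yang-Baxter operator $T$ on $H\otimes H$ such that $\|T\|\le q<1$. Bo\.zejko and Speicher \cite{BS} attached to these data a Fock space $\FT$ and a von Neumann algebra $\GT$ generated by deformed gaussians. The $q$-gaussian algebras arise when $T$ is a multiple of the flip. They showed that $\GT$ is not injective for $d>16/(1-q)^{2}$, and Nou \cite{N} obtained the optimal condition $d\ge 2$. Our purpose is to give a simpler proof of Nou's theorem in its full generality.

The proof in \cite{N} starts from the theorem of Connes \cite{C} that injective algebras are semidiscrete. It then estimates a minimal tensor norm by means of an operator valued Khintchine inequality for Wick products. That inequality is obtained from Kr\'olak's Wick formula \cite{K}, two-sided estimates for the symmetrizers, and Haagerup tensor products of row and column spaces. For finite $d$ there is now a second route. One constructs conjugate variables, as done by Miyagawa and Speicher \cite{MS} for $q$-gaussians and by Yang \cite{Y} for general $T$, and applies Dabrowski's non-$\Gamma$ theorem \cite{D}; see also \cite{AJW}. This gives more than non injectivity, but it is considerably longer.

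Here is the idea of our proof. If $\GT$ is injective, there is a conditional expectation $E$ of $B(\FT)$ onto $\GT$, and we can apply it to the creation operators themselves. Let $\zeta$ and $\eta$ run through an orthonormal basis of homogeneous tensors, write $|\zeta|$ for the length of $\zeta$, and let $L_{\zeta}$ be the operator of tensoring by $\zeta$ on the left. For finite $d$ we show that
\begin{equation}\label{main}
C_{q}^{-1/2}\,d^{n}\;\le\sum_{|\zeta|+|\eta|=n}\|E(L_{\zeta}L_{\eta}^{*})\Omega\|\;\le\;C_{q}\,(n+1)\,d^{3n/4},
\end{equation}
where $C_{q}=\prod_{m\ge1}(1-q^{m})^{-1}$. The upper bound is the Schwarz inequality, used once for $L_{\zeta}L_{\eta}^{*}$ and once for its adjoint. The lower bound holds because $E$ fixes the Wick products of length $n$, which span a space of dimension $d^{n}$. The two bounds are incompatible for $d\ge2$ and large $n$. The case of infinite $d$ is settled by looking at $n=1$.

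From \cite{N} we keep the idea of working with all Wick products of one large length. Our two lemmas are known in substance, and we prove them so that the argument rests only on the construction of $\GT$ and on basic properties of conditional expectations. Using a trace on the range of $E$ to exchange rows and columns is a familiar device (cf.\ \cite{C,HP}), and the model we have in mind is the absence of an invariant measure on the boundary of a free group. Our contribution is the estimate (\ref{main}), which replaces both the Khintchine inequality and Connes' theorem.

The paper is organized as follows. Section 2 contains the definitions and the two lemmas, and closes with the $q$-gaussians for $q\ge0$, where one commutator is enough. Section 3 proves (\ref{main}) and the main theorem. Section 4 is a complement, not needed for that theorem. It extends the argument to the $q$-Araki-Woods algebras of Hiai \cite{H}, for which \cite{N} required a spectral condition, later removed by Kumar, Skalski and Wasilewski \cite{KSW}.

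\section{Preliminaries}

We first recall the construction of \cite{BS}. Scalar products are linear in the second variable, and $(e_{i})$ is an orthonormal basis of $H_{\R}$. On $H^{\otimes n}$, let $T_{k}$ be $T$ acting on the factors $k$ and $k+1$. By assumption $T$ is self-adjoint and $T_{1}T_{2}T_{1}=T_{2}T_{1}T_{2}$. If $\sigma\in S_{n}$ has $r=i(\sigma)$ inversions, write it as a product of $r$ transpositions $(k_{1},k_{1}+1),\dots,(k_{r},k_{r}+1)$ and put $\varphi(\sigma)=T_{k_{1}}\cdots T_{k_{r}}$. This does not depend on the chosen product, and the symmetrizer
\[
P^{(n)}=\sum_{\sigma\in S_{n}}\varphi(\sigma)
\]
is strictly positive. Let $H_{n}$ be the Hilbert space obtained from $H^{\otimes n}$ with the scalar product $\ip{\xi}{\eta}=\ip{\xi}{P^{(n)}\eta}_{0}$, where the index $0$ refers to the undeformed one. Then $\FT=\bigoplus_{n\ge0}H_{n}$, with $H_{0}=\C\Omega$.

The creation operators $a^{*}(f):\eta\mapsto f\otimes\eta$ are bounded on $\FT$. Together with their adjoints $a(f)$ they satisfy
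\begin{equation}\label{ccr}
a(e_{i})a^{*}(e_{j})=\delta_{ij}+\sum_{r,s}\ip{e_{i}\otimes e_{r}}{T(e_{j}\otimes e_{s})}_{0}\;a^{*}(e_{r})a(e_{s}).
\end{equation}
We use this relation only for finite $d$. The algebra $\GT$ is generated by the gaussians $G(f)=a^{*}(f)+a(f)$, $f\in H_{\R}$. Our standing assumption that $T$ is tracial says that $\tau(x)=\ip{\Omega}{x\Omega}$ is a trace on $\GT$. In particular $\|x\Omega\|=\|x^{*}\Omega\|$ for $x\in\GT$.

For $\zeta\in H_{n}$ we set $|\zeta|=n$ and $L_{\zeta}\eta=\zeta\otimes\eta$, so that $L_{\Omega}=1$ and $L_{f}=a^{*}(f)$. We fix an orthonormal basis $B_{n}$ of each $H_{n}$, taking $B_{0}=\{\Omega\}$ and $B_{1}=\{e_{i}\}$, and we put $B=\bigcup_{n}B_{n}$. All sums over $\zeta$ and $\eta$ are taken in $B$.

The first lemma is a form of an inequality of Bo\.zejko \cite{B}, extended to general $T$ by Kr\'olak \cite{K2}.

\begin{lem}\label{row}
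If $\zeta_{1},\dots,\zeta_{m}$ are orthonormal in $H_{j}$, then $\sum_{i}L_{\zeta_{i}}L_{\zeta_{i}}^{*}\le C_{q}$. In particular $\|L_{\zeta}\|^{2}\le C_{q}$ for every $\zeta\in B$.
\end{lem}

\begin{proof}
Fix $k\ge0$ and put $P=P^{(j+k)}$ and $Q=P^{(j)}\otimes P^{(k)}$. Every $\sigma\in S_{j+k}$ is uniquely a product $\rho\pi$, where $\pi\in S_{j}\times S_{k}$ and $\rho$ is increasing on $\{1,\dots,j\}$ and on $\{j+1,\dots,j+k\}$. Moreover $i(\sigma)=i(\rho)+i(\pi)$. Hence $P=RQ$ with $R=\sum_{\rho}\varphi(\rho)$.

The numbers $\rho(1)-1\le\dots\le\rho(j)-j$ determine $\rho$ and form a partition of the integer $i(\rho)$. Since $C_{q}$ is the generating function of partitions, $\|R\|\le\sum_{\rho}q^{i(\rho)}\le C_{q}$ for the undeformed scalar product. Thus $P^{2}=QR^{*}RQ\le C_{q}^{2}Q^{2}$, and $P\le C_{q}Q$ by operator monotonicity of the square root. It follows that
\[
\Big\|\sum_{i}\zeta_{i}\otimes\eta_{i}\Big\|^{2}\le C_{q}\sum_{i}\|\eta_{i}\|^{2}
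\]
for $\eta_{i}\in H_{k}$, and then for $\eta_{i}\in\FT$, because different lengths are orthogonal. So the row $(L_{\zeta_{1}},\dots,L_{\zeta_{m}})$ has norm at most $C_{q}^{1/2}$.
\end{proof}

Suppose now that $d<\infty$. For $\xi\in H_{n}$ there is a polynomial $W(\xi)$ of degree at most $n$ in the gaussians, the Wick product, such that
\begin{equation}\label{W}
W(\xi)\Omega=\xi\quad\text{and}\quad W(\xi)-L_{\xi}\ \text{ raises lengths by at most } n-1.
\end{equation}
Indeed, for $\xi=e_{i_{1}}\otimes\dots\otimes e_{i_{n}}$ the product $G(e_{i_{1}})\cdots G(e_{i_{n}})$ has the second property. By induction on $n$, subtracting a polynomial of lower degree gives the first one as well.

The next lemma is the Wick formula of \cite{BKS,K}, written in the basis $B$. In this form the trace identifies the coefficients, so no combinatorics is required.

\begin{lem}\label{wick}
Let $d<\infty$ and $n\ge0$. There are vectors $v_{\zeta,\eta}\in H_{n}$ of norm at most $C_{q}^{1/2}$ such that
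\begin{equation}\label{wf}
W(\xi)=\sum_{|\zeta|+|\eta|=n}\ip{v_{\zeta,\eta}}{\xi}\,L_{\zeta}L_{\eta}^{*}\qquad\text{for all }\xi\in H_{n}.
\end{equation}
\end{lem}

\begin{proof}
Moving annihilation operators to the right with (\ref{ccr}), we can write
\[
W(\xi)=\sum_{|\zeta|+|\eta|\le n}c_{\zeta,\eta}\,L_{\zeta}L_{\eta}^{*}
\]
for some scalars $c_{\zeta,\eta}$. Let $m\le n$, assume that $c_{\zeta,\eta}=0$ whenever $|\zeta|+|\eta|<m$, and take $\alpha,\beta\in B$ with $|\alpha|+|\beta|=m$. If $|\zeta|+|\eta|\ge m$, then
\[
\ip{\alpha}{L_{\zeta}L_{\eta}^{*}\beta}=\ip{L_{\zeta}^{*}\alpha}{L_{\eta}^{*}\beta}=\delta_{\alpha,\zeta}\,\delta_{\beta,\eta},
\]
because this vanishes unless $|\zeta|\le|\alpha|$ and $|\eta|\le|\beta|$, in which case both are equalities. Therefore, by the trace property,
\[
c_{\alpha,\beta}=\ip{\alpha}{W(\xi)\beta}=\tau\big(W(\alpha)^{*}W(\xi)W(\beta)\big)=\ip{W(\alpha)W(\beta)^{*}\Omega}{\xi}.
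\]
The vector $W(\alpha)W(\beta)^{*}\Omega$ lies in $H_{0}\oplus\dots\oplus H_{m}$, so $c_{\alpha,\beta}=0$ if $m<n$. By induction on $m$ only the terms of total length $n$ remain, and (\ref{wf}) holds with $v_{\alpha,\beta}=\Pi_{n}W(\alpha)W(\beta)^{*}\Omega$, where $\Pi_{n}$ is the projection onto $H_{n}$. Finally (\ref{W}) gives $v_{\alpha,\beta}=L_{\alpha}\Pi_{|\beta|}W(\beta)^{*}\Omega$. Since $\|W(\beta)^{*}\Omega\|=\|\beta\|=1$, Lemma \ref{row} gives the norm bound.
\end{proof}

Injectivity of $\GT$ means that there is a norm one projection $E$ of $B(\FT)$ onto $\GT$. By Tomiyama's theorem, $E$ is then a unital completely positive $\GT$-bimodule map. Every unital completely positive map satisfies the Schwarz inequality $E(Y)^{*}E(Y)\le E(Y^{*}Y)$. Both facts can be found in \cite[Section 1.5]{BO}.

\medskip
\noindent{\bf Remark.} When $T$ is $q$ times the flip with $0\le q<1$, which includes the free case, one can conclude at once. In the proof of Lemma \ref{row} with $j=1$ the partitions have at most one part, so $C_{q}$ may be replaced by $(1-q)^{-1}$. Hence
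\[
\sum_{i=1}^{2}\big[G(e_{i}),a^{*}(e_{i})\big]=2-(1-q)\sum_{i=1}^{2}a^{*}(e_{i})a(e_{i})\ge1.
\]
But if $E$ existed, the state $\tau\circ E$ would vanish on these commutators. This shortcut is not used below.

\section{A Schwarz estimate and non injectivity of $\GT$}

Given a unital completely positive map $E:B(\FT)\to\GT$, we put, for $\zeta,\eta\in B$,
\[
p(\zeta)=\tau\big(E(L_{\zeta}L_{\zeta}^{*})\big)\qquad\text{and}\qquad u_{\zeta,\eta}=E(L_{\zeta}L_{\eta}^{*})\Omega .
\]
The numbers $p(\zeta)$ play the role of the measures of the cylinder sets in the boundary of a free group. The following statement contains the upper bound in (\ref{main}).

\begin{thm}\label{schwarz}
For every $k\ge0$ and all $\zeta,\eta\in B$,
\begin{equation}\label{p}
\sum_{|\alpha|=k}p(\alpha)\le C_{q}\qquad\text{and}\qquad\|u_{\zeta,\eta}\|^{2}\le C_{q}\min\{p(\zeta),p(\eta)\}.
\end{equation}
If $d<\infty$, then for every $n\ge0$,
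\begin{equation}\label{up}
\sum_{|\zeta|+|\eta|=n}\|u_{\zeta,\eta}\|\le C_{q}\,(n+1)\,d^{3n/4}.
\end{equation}
\end{thm}

\begin{proof}
The first inequality is Lemma \ref{row} evaluated in the state $\tau\circ E$. For $Y=L_{\zeta}L_{\eta}^{*}$, the same lemma gives $Y^{*}Y\le C_{q}L_{\eta}L_{\eta}^{*}$ and $YY^{*}\le C_{q}L_{\zeta}L_{\zeta}^{*}$. By the Schwarz inequality,
\begin{equation}\label{two}
\|E(Y)\Omega\|^{2}\le C_{q}\,p(\eta)\qquad\text{and}\qquad\|E(Y)^{*}\Omega\|^{2}\le C_{q}\,p(\zeta).
\end{equation}
The two left-hand sides are equal because $\tau$ is a trace. This proves (\ref{p}), and in particular $\|u_{\zeta,\eta}\|\le C_{q}^{1/2}p(\zeta)^{1/4}p(\eta)^{1/4}$. As $B_{k}$ has $d^{k}$ elements, H\"older's inequality gives $\sum_{|\alpha|=k}p(\alpha)^{1/4}\le C_{q}^{1/4}d^{3k/4}$. Hence
\begin{equation}\label{holder}
\sum_{|\zeta|+|\eta|=n}p(\zeta)^{1/4}p(\eta)^{1/4}\le C_{q}^{1/2}(n+1)\,d^{3n/4},
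\end{equation}
and (\ref{up}) follows.
\end{proof}

We can now prove the main theorem of \cite{N}.

\begin{thm}\label{nou}
Let $T$ be a tracial Yang-Baxter operator with $\|T\|<1$. If $\dim H_{\R}\ge2$, then $\GT$ is not injective.
\end{thm}

\begin{proof}
Otherwise there is a unital completely positive map $E:B(\FT)\to\GT$ which fixes every polynomial in the gaussians.

Applying $E$ to $G(e_{i})=L_{e_{i}}+L_{e_{i}}^{*}$ gives $e_{i}=u_{e_{i},\Omega}+u_{\Omega,e_{i}}$. By (\ref{p}) we get $1\le4C_{q}\,p(e_{i})$ for every $i$, while $\sum_{i}p(e_{i})\le C_{q}$. So $d$ is finite.

Applying $E$ to (\ref{wf}) gives, in the same way,
\begin{equation}\label{id}
\xi=\sum_{|\zeta|+|\eta|=n}\ip{v_{\zeta,\eta}}{\xi}\,u_{\zeta,\eta}\qquad\text{for all }\xi\in H_{n}.
\end{equation}
Take the scalar product with $\xi$ and sum over $\xi\in B_{n}$. By Lemma \ref{wick} and (\ref{up}),
\[
d^{n}=\sum_{|\zeta|+|\eta|=n}\ip{v_{\zeta,\eta}}{u_{\zeta,\eta}}\le C_{q}^{1/2}\sum_{|\zeta|+|\eta|=n}\|u_{\zeta,\eta}\|\le C_{q}^{3/2}(n+1)\,d^{3n/4}.
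\]
Since $d\ge2$, this fails for large $n$.
\end{proof}

Let $C_{T}^{*}(H_{\R})$ be the unital $C^{*}$-algebra generated by the gaussians. A $C^{*}$-algebra $\mathcal A$ has Lance's weak expectation property \cite{L} if, for each faithful representation $\mathcal A\subset B(\mathcal K)$, some unital completely positive map $B(\mathcal K)\to\mathcal A''$ fixes $\mathcal A$. The proof above excludes exactly such a map. We thus recover the following result of \cite{N}, without using Haagerup's characterization of this property.

\begin{cor}
If $\dim H_{\R}\ge2$, then $C_{T}^{*}(H_{\R})$ fails the weak expectation property.
\end{cor}

\section{Extension to the $q$-Araki-Woods algebras}

In this section $d<\infty$, $-1<q<1$, and $U_{t}=A^{it}$ is a one-parameter group of orthogonal transformations of $H_{\R}$. We give $H$ the scalar product $\ip{2A(1+A)^{-1}\,\cdot\,}{\cdot\,}$ and take for $T$ the flip multiplied by $q$. The gaussians $G(f)$, $f\in H_{\R}$, then generate Hiai's algebra $\GQ$. We recall from \cite{H} that the vacuum state $\omega$ is faithful, that its modular operator $\Delta$ acts on $H_{n}$ as $(A^{-1})^{\otimes n}$, and that $A$ and $A^{-1}$ have the same eigenvalues, counted with multiplicity. We write $C=C_{|q|}$.

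The next theorem was proved in \cite{KSW} with conjugate variables. It is also shown there how the infinite dimensional case follows from it and from \cite{H}. The argument of Section 3 proves it once we discard the few tensors on which $\Delta$ is very small.

\begin{thm}
If $2\le\dim H_{\R}<\infty$, then $\GQ$ is not injective.
\end{thm}

\begin{proof}
Suppose that $E$ is a conditional expectation onto $\GQ$. Choose the bases $B_{k}$ to consist of eigenvectors, $\Delta\zeta=\mu_{\zeta}\zeta$, and define $p$ and $u$ as before with $\omega$ in place of $\tau$. Lemma \ref{row}, (\ref{W}), (\ref{two}) and (\ref{holder}) did not use the trace property, so they still hold. Now (\ref{two}) reads
\[
\|u_{\zeta,\eta}\|^{2}\le C\,p(\eta),\qquad\|\Delta^{1/2}u_{\zeta,\eta}\|^{2}\le C\,p(\zeta).
\]
For $y=W(\eta)$, modular theory gives $\|y^{*}\Omega\|^{2}=\mu_{\eta}$, $\Delta y^{*}\Omega=\mu_{\eta}^{-1}y^{*}\Omega$, and $\omega(xy)=\mu_{\eta}^{-1}\omega(yx)$ for $x\in\GQ$. Using the last identity instead of the trace property in the proof of Lemma \ref{wick}, we obtain (\ref{wf}), and hence (\ref{id}), with
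\[
v_{\zeta,\eta}=\mu_{\eta}^{-1}L_{\zeta}\Pi_{|\eta|}W(\eta)^{*}\Omega,\qquad\|v_{\zeta,\eta}\|^{2}\le C\mu_{\eta}^{-1},\qquad\Delta v_{\zeta,\eta}=\mu_{\zeta}\mu_{\eta}^{-1}v_{\zeta,\eta}.
\]

Fix $\varepsilon>0$ with $e^{2\varepsilon}<d$, and $b>0$ with $\|A\|\le e^{b}$. Call a pair $(\zeta,\eta)$ of total length $n$ exceptional if $\min\{\mu_{\zeta},\mu_{\eta}\}<e^{-\varepsilon n}$. For $\zeta$ chosen uniformly in $B_{k}$, the variable $\log\mu_{\zeta}$ has the law of a sum of $k$ independent symmetric variables bounded by $b$. By Hoeffding's inequality there are at most $2(n+1)d^{n}e^{-\varepsilon^{2}n/(2b^{2})}$ exceptional pairs. Let $K$ be the orthogonal complement in $H_{n}$ of the corresponding vectors $v_{\zeta,\eta}$, and let $\Pi$ be the projection onto $K$. Then $\dim K\ge d^{n}/2$ for large $n$, and $\Pi$ commutes with $\Delta$.

Summing as before, but over an orthonormal basis of $K$, we deduce from (\ref{id}) that
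\[
\dim K=\sum_{|\zeta|+|\eta|=n}\ip{\Pi v_{\zeta,\eta}}{u_{\zeta,\eta}},
\]
and the exceptional terms vanish. Each term has modulus at most $C(p(\eta)/\mu_{\eta})^{1/2}$. It is also equal to $(\mu_{\eta}/\mu_{\zeta})^{1/2}\ip{\Pi v_{\zeta,\eta}}{\Delta^{1/2}u_{\zeta,\eta}}$, so its modulus is at most $C(p(\zeta)/\mu_{\zeta})^{1/2}$. Taking the geometric mean, each non exceptional term is bounded by $Ce^{\varepsilon n/2}p(\zeta)^{1/4}p(\eta)^{1/4}$. By (\ref{holder}),
\[
d^{n}/2\le C^{3/2}(n+1)\,e^{\varepsilon n/2}\,d^{3n/4}
\]
for all large $n$, which contradicts $e^{2\varepsilon}<d$.
\end{proof}

\end{document}
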